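\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Typ}{\operatorname{Typ}}
\newcommand{\rev}{\rightsquigarrow}

\begin{document}

\title[Type semigroups of adaptable separated graphs]{The type semigroup of an adaptable separated graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
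\subjclass[2020]{Primary 20M18, Secondary 22A22, 06F05}
\keywords{Separated graph, Inverse semigroup, Type semigroup.}

\begin{abstract}
Ara, Bosa, Pardo and Sims attached an inverse semigroup $S(E,C)$ to each adaptable separated graph $(E,C)$, and proved that the type semigroup of its tight groupoid is the monoid $M(E,C)$. We give a short proof of this theorem, starting from the presentation of $S(E,C)$. Merging the loops at each free vertex into one loop produces an ordinary graph. Its space of infinite paths is the tight spectrum of $S(E,C)$, and carries an invariant measure with values in $M(E,C)$. A separate argument shows that $S(E,C)$ is strongly $E^*$-unitary, which answers a question left open by those authors.
\end{abstract}

\maketitle

\section*{Introduction.}

The type semigroup of an ample groupoid records which compact open subsets of the unit space are equidecomposable. It is used to decide whether the groupoid $C^*$-algebra is stably finite or purely infinite \cite{BL,RS}, and it is always a conical refinement monoid \cite{Weh}. For the groupoid of a row-finite graph it is the graph monoid of \cite{AMP}. Kudryavtseva \cite{Kud} proves this with Boolean inverse semigroups, and Kwa\'sniewski, Meyer and Prasad \cite{KMP} extend the computation to self-similar actions; see also the survey \cite{Ara}.

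A graph monoid has at most one relation for each vertex, and this is a real restriction. For instance, the refinement monoid
\[
\langle a,b_1,b_2 : a=a+b_1=a+b_2\rangle
\]
is not a graph monoid \cite{APW}. The monoids $M(E,C)$ of separated graphs \cite{AG} allow several relations at a vertex, and the \emph{adaptable} separated graphs already yield all finitely generated conical refinement monoids \cite{ABP1}. For these graphs, Ara, Bosa, Pardo and Sims introduced an inverse semigroup $S(E,C)$ and proved \cite[Theorem 7.5]{ABPS} that
\[
M(E,C)\cong \Typ(\G_{tight}(S(E,C))).
\]
Their proof builds a normal form for $S(E,C)$, verifies that the resulting product is associative, and classifies all the filters of idempotents. Its central step shows that every orthogonal finite cover of an idempotent arises from a sequence of elementary expansions. The injectivity of the natural map from $M(E,C)$ can also be deduced from the realization theorem of \cite{ABP2}, at the cost of computing the projective modules over a universal localization.

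We prove the same isomorphism (Theorem~\ref{thm:main}) without any of these steps. The difficulty sits at the free vertices, where there are commuting loops $\alpha_1,\dots,\alpha_k$, one for each relation. We replace them by a single loop $\ell$, to be thought of as $\alpha_1\cdots\alpha_k$, and obtain an ordinary graph $F$. The semigroup acts on the infinite paths of $F$, with $\alpha_i$ prefixing $\ell$ to some paths and fixing the others. In the example above, the paths from the free vertex form two sequences converging to $\ell\ell\ell\cdots$, and $\alpha_i$ shifts the $i$-th sequence. Since $F$ is an ordinary graph, an $M(E,C)$-valued measure on its path space is obtained by counting cylinders of a fixed large length. Invariance need only be tested on generators, where it takes one line, and the measure then gives the inverse of the natural map.

Several ingredients are borrowed. Weighting a cylinder by its terminal vertex is the natural device for ordinary graphs, and it underlies the proof in \cite{ABPS} too. Lemma~\ref{lem:reverse} is an instance of Dehornoy's subword reversing \cite{Deh}. Proposition~\ref{prop:spectrum} follows Exel's reconstruction of a space from a basis of compact open sets \cite{Exel2}; compare Komura's strongly tight actions \cite{Kom}. We prove both in full. The contribution of this paper is the graph $F$, the action on its paths, and the resulting reduction to a check on generators.

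The computation does not use that the groupoid is Hausdorff. To recover this part of the picture as well, we show at the end that $S(E,C)$ is strongly $E^*$-unitary, which was left undecided in \cite[Remark 2.20]{ABPS}. No result of \cite{ABPS} is used in our proofs.

\medskip

The paper is arranged as follows. Section~\ref{sect:prelim} fixes the terminology. In Section~\ref{sect:semigroup} we show that $S(E,C)$ is an inverse semigroup. In Section~\ref{sect:filters} we construct the action on the paths of $F$ and identify it with the action on tight filters. The main theorem is proved in Section~\ref{sect:type}. Section~\ref{sect:unitary} deals with the Hausdorff property.

\section{Preliminaries.}\label{sect:prelim}

\subsection{Adaptable separated graphs}
Paths in a graph $E=(E^0,E^1,s,r)$ are read from left to right, and vertices are paths of length $0$. A \emph{finitely separated graph} $(E,C)$ is a graph with a partition $C_v$ of $s^{-1}(v)$ into nonempty finite sets, for each $v\in E^0$. The commutative monoid $M(E,C)$ has generators $a_v$, for $v\in E^0$, and relations
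\[
a_v=\sum_{e\in X}a_{r(e)}\qquad (v\in E^0,\ X\in C_v).
\]

\begin{definition}\label{def:local}
A finitely separated graph $(E,C)$ is \emph{locally adaptable} if its vertices are divided into \emph{regular} and \emph{free} ones, as follows.
\begin{enumerate}
\item If $v$ is regular, then $C_v$ consists of exactly one set.
\item If $v$ is free, then $C_v=\{X_1,\dots,X_k\}$ for some $k=k(v)\ge 0$, and $X_i=\{\alpha_i\}\sqcup B_i$, where $\alpha_i$ is a distinguished loop at $v$.
\end{enumerate}
The edges other than the distinguished loops are called \emph{ordinary}.
\end{definition}

The symbols $k$, $\alpha_i$ and $B_i$ always refer to the free vertex under discussion. An \emph{adaptable} separated graph \cite[Definition 1.3]{ABPS} is a locally adaptable one with three further properties. There are finitely many strongly connected components; each regular vertex emits at least two edges into its own component; and each $B_i$ is a nonempty set of edges leaving the component. We shall not need these properties, so throughout the paper $(E,C)$ is any locally adaptable separated graph.

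\subsection{Tight groupoids and type semigroups}
Let $S$ be an inverse semigroup with zero, and let $\E$ be its semilattice of idempotents. A \emph{filter} is a nonempty subset of $\E\setminus\{0\}$ that is closed under products and upward closed. An \emph{ultrafilter} is a maximal filter. The filters carry the topology inherited from $\{0,1\}^{\E}$, and the space $\widehat{\E}_{tight}$ of \emph{tight filters} is the closure of the set $\widehat{\E}_\infty$ of ultrafilters \cite[Theorem 12.9]{Exel}. An element $z\in S$ acts on the tight filters $\eta$ that contain $z^*z$ by
\[
z\cdot\eta=\{p\in\E : z^*pz\in\eta\}.
\]
The groupoid of germs of this action is $\G_{tight}(S)$. Its unit space is $\widehat{\E}_{tight}$. For $z\in S$ and a compact open subset $U$ of the domain of $z$, the germs of $z$ at the points of $U$ form a compact open bisection $\Theta(z,U)$, with source $U$ and range $z\cdot U$. These bisections are a basis of the topology \cite[Section 4]{Exel}.

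The \emph{type semigroup} $\Typ(\G)$ of an ample groupoid $\G$ is the commutative monoid with a generator $[U]$ for each compact open set $U\subseteq\G^{(0)}$, and relations
\[
[\emptyset]=0,\qquad [U\sqcup V]=[U]+[V],\qquad [s(W)]=[r(W)],
\]
where $W$ runs over the compact open bisections.

\section{The inverse semigroup \texorpdfstring{$S(E,C)$}{S(E,C)}}\label{sect:semigroup}

We recall the presentation of $S(E,C)$, and then extract the one structural fact that we need.

\begin{definition}\label{def:S}
Let $S=S(E,C)$ be the $*$-semigroup with zero generated by the vertices, the edges, and symbols $(t_n^v)^{\pm1}$ for $v\in E^0$ and $n\in\N=\{1,2,\dots\}$, subject to the following relations.
\begin{enumerate}[\rm (S1)]
\item $v^*=v$, $vw=\delta_{v,w}v$, $s(e)e=e=er(e)$ and $e^*e=r(e)$, for $v,w\in E^0$ and $e\in E^1$.
\item For fixed $v$ the elements $(t_n^v)^{\pm1}$ commute, and each $t=t_n^v$ satisfies $vt=t=tv$, $t^*=t^{-1}$ and $tt^{-1}=v$.
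\item $e^*f=0$ for distinct ordinary edges $e,f$, and $\alpha_i^*\beta=0$ for $\beta\in B_i$.
\item $\alpha_i\alpha_j=\alpha_j\alpha_i$ and $\alpha_i^*\alpha_j=\alpha_j\alpha_i^*$ for $i\ne j$.
\item $(t_n^{s(e)})^{\pm1}e=e\,(t_{n'}^{r(e)})^{\pm1}$ for $e\in E^1$. Here $n'=n+k(s(e))-1$ if $e$ is an ordinary edge with free source, and $n'=n$ otherwise.
\item $\alpha_i\beta=\beta t$ and $\alpha_i^*\beta=\beta t^{-1}$ for $\beta\in B_j$ and $i\neq j$. Here $t=t_i^{r(\beta)}$ if $i<j$, and $t=t_{i-1}^{r(\beta)}$ if $i>j$.
\end{enumerate}
\end{definition}

These are the relations of \cite[2.1 and 2.2]{ABPS}, regrouped. The two lists differ only by immediate consequences: for example, the two signs in (S5) are equivalent by (S2), and $t\alpha_i^*=\alpha_i^*t$ is the adjoint of an instance of (S5).

We call the generators \emph{letters}. The \emph{unit letters} at $v$ are $v$ and the $(t_n^v)^{\pm1}$, and we give them source and range $v$. Every letter $g$ satisfies $s(g)g=g=gr(g)$ and $g^*g=r(g)$. Let $P\subseteq S$ consist of $0$ and all products of letters. A nonzero $x\in P$ is a product $g_1\cdots g_n$ with $r(g_i)=s(g_{i+1})$. Hence $x^*x$ is the vertex $r(x):=r(g_n)$, and $xx^*x=x$.

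\begin{lemma}\label{lem:reverse}
For all $x,y\in P$ there are $u,w\in P$ with $x^*y=uw^*$ and $xu=yw$.
\end{lemma}

\begin{proof}
Write $(x,y)\rev(u,w)$ when the two equations hold, and call $(x,y)$ \emph{reversible} if such $u,w\in P$ exist. Reversibility is symmetric in $x$ and $y$. Substitution shows that
\begin{equation}\label{eq:compose}
(x,y)\rev(u,w),\quad (w,y')\rev(u',w')\quad\Longrightarrow\quad (x,yy')\rev(uu',w').
\end{equation}
Whenever $x^*y=0$ we can take $u=w=0$. If $g,h$ are letters with $g^*h\neq0$, then $s(g)=s(h)$, and by (S3) one of the following rows applies. In each row the relations give $(g,h)\rev(u,w)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c|l}
g & h & u & w & \\ \hline
\text{unit letter} & \text{any letter} & g^*h & r(h) & \\
\text{edge} & \text{unit letter} & h' & g & \text{where } hg=gh' \text{ by (S1), (S5)}\\
\text{edge} & g & r(g) & r(g) & \\
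\alpha_i & \alpha_j & \alpha_j & \alpha_i & i\ne j\\
\alpha_i & \beta\in B_j & \beta t^{-1} & r(\beta) & i\ne j,\ t \text{ as in (S6)}\\
\beta\in B_j & \alpha_i & t & \beta & i\ne j,\ t \text{ as in (S6)}
\end{array}
\]
Note that $w$ is always a letter or $0$. So \eqref{eq:compose} and induction on the length of $y$ show that $(g,y)$ is reversible for all letters $g$ and all $y\in P$. By symmetry, $(x,g)$ is reversible for all $x\in P$ and all letters $g$. A second induction on the length of $y$, again by \eqref{eq:compose}, shows that every pair $(x,y)$ is reversible.
\end{proof}

\begin{proposition}\label{prop:inverse}
The semigroup $S$ is an inverse semigroup. Its elements have the form $xy^*$ and its idempotents have the form $xx^*$, with $x,y\in P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reverse}, $PP^*$ is a $*$-subsemigroup. It contains every letter $g=g\,r(g)^*$, so it equals $S$. If $z=xy^*\ne0$, then $r(x)=r(y)$, so $zz^*=xx^*$ and $zz^*z=z$. With $u,w$ as in the lemma, $xx^*yy^*=(xu)(xu)^*$ is self-adjoint for any $x,y\in P$. Hence the elements $zz^*$, for $z\in S$, commute with each other. If $p$ is an idempotent, then
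\[
p^*=p^*pp^*=(p^*p)(pp^*)=(pp^*)(p^*p)=pp^*p=p,
\]
so $p=pp^*$ has the stated form. Thus $S$ is a regular semigroup with commuting idempotents, and such a semigroup is inverse \cite[Theorem 1.1.3]{Lawson}.
\end{proof}

\section{Tight filters as paths in an ordinary graph}\label{sect:filters}

Let $F$ be the graph obtained from $E$ by deleting the distinguished loops and adding one new loop $\ell=\ell_v$ at each free vertex $v$, including those with $k(v)=0$. Every vertex of $F$ emits a finite, nonzero number of edges.

Let $\Omega$ be the set of infinite paths in $F$. For a finite path $\mu$ in $F$, the \emph{cylinder} $\Z(\mu)$ is the set of infinite paths beginning with $\mu$. The cylinders are nonempty, and they form a basis of compact open sets for a Hausdorff topology on $\Omega$. Every compact open set is, for all large $n$, a finite disjoint union of cylinders $\Z(\mu)$ with $|\mu|=n$.

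At a free vertex $v$, let $Y_i$ be the set of paths in $\Z(v)$ whose first ordinary edge belongs to $B_i$. Then
\begin{equation}\label{eq:pieces}
\Z(v)=\{\ell\ell\ell\cdots\}\sqcup Y_1\sqcup\dots\sqcup Y_k .
\end{equation}
For each letter $g$, define $\theta_g\colon\Z(r(g))\to\Z(s(g))$ by
\[
\theta_g(\xi)=
\begin{cases}
g\xi & \text{if $g$ is an ordinary edge,}\\
\ell\xi & \text{if $g=\alpha_i$ and $\xi\in Y_i$,}\\
\xi & \text{if $g=\alpha_i$ and $\xi\notin Y_i$, or if $g$ is a unit letter.}
\end{cases}
\]
The map $\theta_{\alpha_i}$ sends $Y_i$ bijectively onto $Y_i\setminus\bigcup_{\beta\in B_i}\Z(\beta)$. It follows that every $\theta_g$ is injective, and that for every vertex $v$,
\begin{equation}\label{eq:CK}
\Z(v)=\bigsqcup_{e\in X}\theta_e\big(\Z(r(e))\big)\qquad (X\in C_v).
\end{equation}

\begin{lemma}\label{lem:action}
The maps $\theta_g$ extend to an action $\theta$ of $S$ by homeomorphisms between compact open subsets of $\Omega$, with $\theta_0$ the empty map. For every finite path $\mu$ in $F$ there is $x_\mu\in P$ that acts as the map $\xi\mapsto\mu\xi$ from $\Z(r(\mu))$ onto $\Z(\mu)$.
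\end{lemma}

\begin{proof}
The first $n$ edges of $\xi$ determine the first $n$ edges of $\theta_g(\xi)$. So $\theta_g$ is continuous, and hence a homeomorphism onto its compact image. The image is open by \eqref{eq:CK}.

We check the relations, interpreting $*$ as inversion of partial maps. Relations (S1), (S2) and (S5) hold because the unit letters at $v$ act as the identity of $\Z(v)$ and $\theta_e$ is an injection $\Z(r(e))\to\Z(s(e))$. Relation (S3) says that certain images are disjoint, and they are. For (S4), both $\theta_{\alpha_i}$ and $\theta_{\alpha_j}$ map each piece of \eqref{eq:pieces} into itself, and on each piece one of them is the identity. Finally, (S6) holds because $\theta_{\alpha_i}$ fixes $\Z(\beta)\subseteq Y_j$ pointwise.

By \eqref{eq:pieces}, the product $v\alpha_1\cdots\alpha_k$ acts on $\Z(v)$ as $\xi\mapsto\ell_v\xi$. We obtain $x_\mu$ by substituting this product for each occurrence of $\ell_v$ in $\mu$.
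\end{proof}

For an idempotent $p\in\E$, the map $\theta_p$ is the identity of a compact open set $D_p$, and $D_{pq}=D_p\cap D_q$. These sets have two properties.
\begin{enumerate}[\rm (a)]
\item They include the cylinders, since $\Z(\mu)=D_{x_\mu x_\mu^*}$. So they form a basis.
\item If $p\neq0$, then $D_p\ne\emptyset$. Indeed, $p=xx^*$ with $0\ne x\in P$ by Proposition~\ref{prop:inverse}, and $D_p=\theta_x(\Z(r(x)))$.
\end{enumerate}

\begin{proposition}\label{prop:spectrum}
The map $\xi\mapsto\eta_\xi=\{p\in\E:\xi\in D_p\}$ is an $S$-equivariant homeomorphism from $\Omega$ onto $\widehat{\E}_\infty$, and $\widehat{\E}_\infty=\widehat{\E}_{tight}$.
\end{proposition}

\begin{proof}
Each $\eta_\xi$ is a filter. If $p\notin\eta_\xi$, then (a) gives $q\in\eta_\xi$ with $D_q\cap D_p=\emptyset$, and $pq=0$ by (b). So $\eta_\xi$ is maximal. Conversely, let $\eta$ be an ultrafilter. By (b), the compact sets $D_p$, for $p\in\eta$, have the finite intersection property. A point $\xi$ of their intersection satisfies $\eta\subseteq\eta_\xi$, so $\eta=\eta_\xi$.

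The $D_p$ are clopen and form a basis of a Hausdorff topology, so the map is a homeomorphism onto its image $\widehat{\E}_\infty$. The open sets $\{\eta:p\in\eta\}$ cover the space of filters, and each meets $\widehat{\E}_\infty$ in a compact set, the image of $D_p$. Hence $\widehat{\E}_\infty$ is closed and equals $\widehat{\E}_{tight}$. Equivariance is the identity $D_{z^*pz}=\theta_z^{-1}(D_p)$.
\end{proof}

From now on we identify the unit space of $\G_{tight}(S)$ with $\Omega$. For a vertex $v$, the cylinder $\Z(v)=D_v$ becomes the set of ultrafilters containing $v$, which is the meaning of $\Z(v)$ in \cite{ABPS}.

\section{The type semigroup}\label{sect:type}

The inverse of the natural map from $M(E,C)$ to the type semigroup comes from the following measure.

\begin{lemma}\label{lem:measure}
There is a finitely additive map $m$ from the compact open subsets of $\Omega$ to $M(E,C)$, with $m(\emptyset)=0$, such that
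\begin{enumerate}
\item $m(\Z(\mu))=a_{r(\mu)}$ for every finite path $\mu$ in $F$;
\item $m(\theta_z(U))=m(U)$ for all $z\in S$ and all compact open $U\subseteq D_{z^*z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a free vertex $v$, put $b_j=\sum_{\beta\in B_j}a_{r(\beta)}$. The defining relations at $v$ read $a_v=a_v+b_j$. Applying them one after another gives
\begin{equation}\label{eq:absorb}
a_v=a_v+\sum_{j\in J}b_j\qquad\text{for every }J\subseteq\{1,\dots,k\}.
\end{equation}
Consequently, for every vertex $v$, the element $a_v$ is the sum of the $a_{r(f)}$ over the edges $f$ of $F$ with source $v$. This is \eqref{eq:absorb} with $J=\{1,\dots,k\}$ if $v$ is free, and a defining relation if $v$ is regular.

Given a compact open set $U$, choose $n$ such that $U$ is a union of cylinders of length $n$, and put
\[
m(U)=\sum_{|\mu|=n,\ \Z(\mu)\subseteq U}a_{r(\mu)} .
\]
By the previous paragraph, the sum does not change when $n$ is replaced by $n+1$. So $m$ is well defined and finitely additive, and it satisfies (1).

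The elements $z$ satisfying (2) form a $*$-subsemigroup of $S$, and $m$ is additive. So we may assume that $z$ is a letter and that $U=\Z(\mu)$. Then $\theta_z(U)$ is one of $\Z(\mu)$, $\Z(z\mu)$ or $\Z(\ell\mu)$, and has measure $a_{r(\mu)}$, except possibly when $z=\alpha_i$ and $\mu=\ell^n$ with $n\ge0$. In that case
\[
\theta_{\alpha_i}(\Z(\ell^n))=\Z(\ell^{n+1})\sqcup\bigsqcup_{j\ne i}\ \bigsqcup_{\beta\in B_j}\Z(\ell^n\beta),
\]
and this set has measure $a_v+\sum_{j\ne i}b_j=a_v$ by \eqref{eq:absorb}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(E,C)$ be an adaptable separated graph, or more generally a locally adaptable one. Then there is a monoid isomorphism
\[
\psi\colon M(E,C)\to\Typ(\G_{tight}(S(E,C)))
\]
with $\psi(a_v)=[\Z(v)]$ for all $v\in E^0$.
\end{theorem}

\begin{proof}
The bisection $\Theta(z,U)$ shows that $[\theta_z(U)]=[U]$. So \eqref{eq:CK} gives $[\Z(v)]=\sum_{e\in X}[\Z(r(e))]$ for $X\in C_v$, and $\psi$ is a well-defined homomorphism. It is surjective, because every compact open set is a finite disjoint union of cylinders and $[\Z(\mu)]=[\Z(r(\mu))]$ by Lemma~\ref{lem:action}.

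Let $W$ be a compact open bisection, and write $W=\bigcup_{i=1}^n\Theta(z_i,U_i)$. Since $s$ is injective on $W$, replacing each $U_i$ by $U_i\setminus\bigcup_{j<i}U_j$ does not change the union. So we may assume that the $U_i$ are disjoint. Since $r$ is also injective on $W$, we get
\[
s(W)=\bigsqcup_{i=1}^n U_i\qquad\text{and}\qquad r(W)=\bigsqcup_{i=1}^n\theta_{z_i}(U_i).
\]
By Lemma~\ref{lem:measure}, $m(s(W))=m(r(W))$. Hence $[U]\mapsto m(U)$ defines a homomorphism from the type semigroup to $M(E,C)$. It sends $\psi(a_v)$ to $a_v$, so it is a left inverse of $\psi$, and $\psi$ is injective.
\end{proof}

\section{The semigroup \texorpdfstring{$S(E,C)$}{S(E,C)} is strongly \texorpdfstring{$E^*$}{E*}-unitary}\label{sect:unitary}

The proof of Theorem~\ref{thm:main} is complete, and this section is not part of it. Here we show that the groupoid in that theorem is Hausdorff.

An inverse semigroup $S$ with zero is \emph{strongly $E^*$-unitary} \cite{BFG} if there is a map $\sigma$ from $S\setminus\{0\}$ to a group such that $\sigma(zz')=\sigma(z)\sigma(z')$ whenever $zz'\ne0$, and $\sigma(z)=1$ only when $z$ is idempotent. In that case $S$ is \emph{$E^*$-unitary}: if $zp=p$ for a nonzero idempotent $p$, then $z$ is idempotent. The tight groupoid of an $E^*$-unitary inverse semigroup is Hausdorff \cite[Propositions 6.2 and 6.4]{Exel}.

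Our group will be an HNN extension, as in the work of Lawson and Wallis on Rees monoids and categories \cite{LW}; see \cite{ES} for a related result on self-similar graphs. Let $A$ be a group, and let $\phi_f\colon H_f\to A$ be a family of injective homomorphisms defined on subgroups of $A$. Put
\[
\Gamma=\langle A,\ \{f\} : f^{-1}hf=\phi_f(h)\text{ for } h\in H_f\rangle .
\]
Britton's lemma \cite[Section IV.2]{LS} states that $A$ embeds in $\Gamma$, and that any word $g_0f_1^{\pm1}g_1\cdots f_n^{\pm1}g_n$ equal to $1$, with $n\ge1$ and $g_i\in A$, has a subword $f^{-1}g_if$ with $g_i\in H_f$ or a subword $fg_if^{-1}$ with $g_i\in\phi_f(H_f)$.

\begin{proposition}\label{prop:unitary}
The inverse semigroup $S(E,C)$ is strongly $E^*$-unitary. In particular, $\G_{tight}(S(E,C))$ is Hausdorff.
\end{proposition}

\begin{proof}
Let $A_v$ be the free abelian group on the $t_n^v$ and the distinguished loops at $v$, and let $A$ be the free product of the $A_v$. For an ordinary edge $f$, let $H_f\subseteq A_{s(f)}$ be generated by all the basis elements of $A_{s(f)}$, omitting $\alpha_j$ if $f\in B_j$. For each generator $h$ of $H_f$, relation (S5) or (S6) reads $hf=f\phi_f(h)$, where $\phi_f(h)$ is some $t_n^{r(f)}$. Different generators give different values of $n$, so $\phi_f$ extends to an injective homomorphism $H_f\to A_{r(f)}$. Form $\Gamma$ as above.

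Send the vertices to $1$, the other letters to themselves, and $*$ to inversion. Every defining relation of $S$ that does not involve $0$ then holds in $\Gamma$. Two words representing the same nonzero element are linked by such relations alone. We thus obtain a map $\sigma\colon S\setminus\{0\}\to\Gamma$ that respects nonzero products.

Let $0\ne x\in P$. The unit letters and distinguished loops at a vertex commute. All of them can be moved to the right past an ordinary edge $f$ leaving that vertex, becoming unit letters, with the exception of $\alpha_j$ when $f\in B_j$. Working from left to right, we can therefore write
\[
x=c_1f_1\cdots c_nf_n\,d\qquad(n\ge0).
\]
Here the $f_i$ are ordinary edges; $c_i$ is a possibly empty power of $\alpha_j$ if $f_i\in B_j$, and is empty if $s(f_i)$ is regular; and $d$ is a product of unit letters and distinguished loops at $r(x)$. By (S2), (S4) and (S5), the element $d$ is determined by $r(x)$ and $\sigma(d)\in A_{r(x)}$.

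Now suppose that $z=xy^*\ne0$, with $x,y\in P$, and that $\sigma(z)=1$. Then $r(x)=r(y)$ and $\sigma(x)=\sigma(y)$. Write $y=c_1'f_1'\cdots c'_{n'}f'_{n'}d'$ in the same form. In $\Gamma$ we have
\[
(d')^{-1}(f'_{n'})^{-1}\cdots(f_1')^{-1}\,(c_1')^{-1}c_1\,f_1\cdots f_n\,d=1 .
\]
If $n+n'>0$, Britton's lemma forces $n,n'\ge1$, $f_1=f_1'$ and $(c_1')^{-1}c_1\in H_{f_1}$. As $H_{f_1}$ contains no nontrivial power of the omitted loop, $c_1=c_1'$. Cancelling in $\Gamma$ and repeating, we find that $n=n'$, that $c_i=c_i'$ and $f_i=f_i'$ for all $i$, and that $\sigma(d)=\sigma(d')$. Hence $x=y$, and $z=xx^*$ is idempotent.
\end{proof}

By \cite{ABP1}, every finitely generated conical refinement monoid is isomorphic to $M(E,C)$ for some adaptable separated graph $(E,C)$. Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:unitary}, this recovers \cite[Corollary 7.6]{ABPS}.

\begin{corollary}
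Every finitely generated conical refinement monoid is the type semigroup of an ample Hausdorff groupoid of the form $\G_{tight}(S(E,C))$, with $(E,C)$ adaptable.
\end{corollary}

\begin{remark}
The variables $t_n^v$ act trivially on $\Omega$, which explains why the type semigroup does not see them. The particular indices in (S5) and (S6) were used only once, to make the maps $\phi_f$ injective. Theorem~\ref{thm:main} therefore remains true, with the same proof, for any other choice of these indices.
\end{remark}

\end{document}
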